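\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{AB}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\CP{{\mathbb{CP}}}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\dbar{\bar\partial}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Leafwise branched covers from a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Calegari's theorem that tautness of a foliation is equivalent to
the existence of a map to $S^2$ which branch covers on each leaf. The map is a leafwise
meromorphic function, obtained from the Cauchy integral on a disk by summing a
geometric series.
\end{abstract}

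\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $M$ is a closed, connected, oriented 3-manifold, and $\F$ is a foliation of $M$ by
surfaces. It is oriented and co-oriented, and need only be $C^0$. A {\em transversal} is a finite
disjoint union of embedded circles which is locally a graph over the transverse coordinate of a
flow box. The foliation is {\em taut} if it satisfies either of two classically equivalent
conditions:
\begin{enumerate}
\item some transversal is {\em total}, that is, it meets every leaf; or
\item no nonempty sum of closed leaves, oriented as leaves, vanishes in $H_2(M)$.
\end{enumerate}
For the equivalence see \cite{Goodman} or \cite{Calegari_book} Chapter 4, and \cite{CKR} for the
$C^0$ setting.

Calegari \cite{Calegari} gave a further characterization:

\begin{theorem}[Branched Covering]\label{main}
The foliation $\F$ is taut precisely when some continuous $\phi:M\to S^2$ restricts to a
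branched cover on each leaf.
\end{theorem}

As in \cite{Calegari}, the condition is local: near any point of a leaf, $\phi$ has the form
$z\mapsto z^k$ with $k\ge 1$ in suitable oriented coordinates. Asking for oriented coordinates
costs nothing, since the sign of the local degree is locally constant on $M$, and we may
compose with a reflection.

One direction is immediate. Such a $\phi$ has positive degree on every closed leaf, hence on
every nonempty sum of closed leaves, and so (2) holds.

For the other direction we make the usual preliminary isotopy
\cite{Calegari_smooth, Kazez_Roberts}, after which the leaves are smooth and vary continuously
in the $C^\infty$ topology. Any Riemannian metric on $M$ now makes the leaves into Riemann
surfaces. We fix one, and prove:

\begin{theorem}[Prescribed poles]\label{poles}
Let $Y$ be a total transversal. For every sufficiently large $d$ there is a continuous map
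$\phi:M\to\CP^1$, holomorphic on each leaf, with $\phi^{-1}(\infty)=Y$ and with all
poles of order $d$.
\end{theorem}

Every leaf meets $Y$ without being contained in it. So this $\phi$ is holomorphic and
nonconstant on every leaf, and Theorem~\ref{main} follows.

\medskip

Three ways of constructing leafwise branched covers are already known.

\medskip

{\bf Holomorphic sections:} Ghys \cite{Ghys} builds leafwise meromorphic functions from
Poincar\'e series, when there is a total transversal and all leaves are hyperbolic. Deroin
\cite{Deroin}, following Gromov \cite{Gromov}, allows any conformal type for laminations without
vanishing cycles. He uses H\"ormander's $L^2$ estimates to find exponentially decaying sections
of a positive line bundle on each leaf, sums them, and proves that the sums depend continuously
on the leaf. See also \cite{Ohsawa_Sibony, Fornaess_Wold}. This is the work closest to ours. In
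particular, the existence of leafwise meromorphic functions is not new.

\medskip

{\bf Almost holomorphic sections:} Ibort--Mart\'inez Torres \cite{Ibort_Martinez} adapt
Donaldson's construction of Lefschetz pencils \cite{Donaldson} to smooth taut foliations.
Calegari \cite{Calegari} applies Donaldson's theorem after placing $M$ in a closed symplectic
4-manifold.

\medskip

{\bf Triangulations:} There are two combinatorial proofs in \cite{Calegari}. One immerses the
leaves near a 2-skeleton, raises the degree along transverse loops, and fills in the 3-simplices
with families of branched disks. The other triangulates the leaves using Candel's uniformization
theorem \cite{Candel}, takes Belyi maps, and interpolates between them where the triangulation
changes.

\medskip

Our proof, in \S\S~\ref{disk}--\ref{proof}, solves one linear equation on all of $M$ at once. It
does so in the supremum norm, so continuity from leaf to leaf is automatic. There are no
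$L^2$ estimates, general position arguments, or extension problems for branched covers, and the
topology and conformal type of the leaves play no role. Beyond elementary complex analysis we
use only the Ahlfors--Bers theorem on a disk. That theorem has nothing to do with tautness, and is
already the starting point for the work of Candel, Ghys and Deroin. We do not assume the
absence of vanishing cycles, which Ranz--Toussaint \cite{Ranz_Toussaint} deduce from
Theorem~\ref{main} for smooth foliations.

The individual devices are classical: correcting a cut-off principal part by solving a
$\dbar$-equation (see \cite{Hormander} Chapter 1), weighting the Cauchy kernel (compare
\cite{Berndtsson_Andersson}), and removing a small error by iteration (as is also done in
\cite{Deroin}). Our contribution is to observe that they suffice.

\section{A model case: the disk}\label{disk}

Let $D\subset\C$ be the open unit disk, and let $\|\cdot\|$ denote the supremum norm. If $b$ is
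continuous with compact support in $D$, its Cauchy transform
$$Cb(z):=\frac1\pi\int_D\frac{b(\zeta)}{z-\zeta}\,dA(\zeta)$$
is continuous, and satisfies $(Cb)_{\bar z}=b$ in the sense of distributions. Moreover
$\|Cb\|\le 4\|b\|$, since $1/|\zeta|$ has integral $4\pi$ over the disk of radius 2.

To use such a solution on a manifold one must cut it off, and this creates an error. We can make
the error as small as we like by allowing a pole at the origin. Fix $0<r<s<1$, and a smooth
$\chi:D\to[0,1]$ with compact support which equals 1 for $|z|\le s$. For $a$ continuous and
supported in $|z|\le r$, define
$$P_na:=\chi\, z^{-n}\,C(z^na)\qquad\text{and}\qquad E_na:=\chi_{\bar z}\,z^{-n}\,C(z^na).$$

\begin{lemma}[Small error]\label{local}
The functions $z^nP_na$ and $E_na$ are continuous on $D$, and vanish outside $\supp\chi$.
On $D-\{0\}$ we have $(P_na)_{\bar z}=a+E_na$. Furthermore,
$$\|z^nP_na\|\le 4\|a\|\qquad\text{and}\qquad \|E_na\|\le 4\|\chi_{\bar z}\|\,(r/s)^n\,\|a\|.$$
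\end{lemma}
\begin{proof}
The equation is the product rule, because $\chi a=a$. The rest holds because $C(z^na)$ is
continuous and bounded by $4r^n\|a\|$, while $\chi_{\bar z}$ vanishes for $|z|\le s$.
\end{proof}

Since $z^nP_n$ and $E_n$ are bounded linear operators, they take continuous families of
functions to continuous families.

\section{A short proof of the Branched Covering Theorem}\label{proof}

We fix a total transversal $Y$, cover $M$ by families of disks centered on $Y$, and apply
Lemma~\ref{local} in each disk.

\subsection{Boxes}

A {\em box} is an open set $B\subset M$ together with a homeomorphism $(z,t):B\to D\times T$,
where $T$ is a 1-manifold, such that each level set of $t$ lies in a leaf and has $z$ as a
holomorphic coordinate. Boxes come from the Riemann mapping theorem with parameters
(\cite{Ahlfors_Bers}; see \cite{Earle_Schatz} for continuity of the derivatives):

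\begin{AB}[Ahlfors--Bers]
Let $g_t$, for $t\in T$, be Riemannian metrics on the closed disk $\overline D$ which vary
continuously in the $C^\infty$ topology. Then there are orientation-preserving conformal
diffeomorphisms $h_t:(D,g_t)\to D$ which vary continuously in the $C^\infty$ topology on
compact sets.
\end{AB}

After composing with automorphisms of $D$ we may require $h_t(y(t))=0$, for any given
continuous $y:T\to D$.

\begin{lemma}[Boxes]\label{boxes}
\leavevmode
\begin{enumerate}
\item Every point of $M$ lies in a box with $\{z=0\}\subset Y$.
\item There is a box with $T=Y$ and $\{z=0\}=Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The leaf through the given point contains a point $y\in Y$. Choose a smooth closed disk
$\Delta$ in this leaf with both points in its interior. A disk has no holonomy, so a transverse
flow thickens $\Delta$ to a product $\Delta\times T$ foliated by the disks $\Delta\times t$, where
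$T$ is an open interval. If $T$ is short enough, the arc of $Y$ through $y$ is the graph of a map
from $T$ to the interior of $\Delta$. Uniformize the disks, sending this arc to $0$.

(2) Since $Y$ is compact and transverse, the leafwise closed disks of some small radius about
its points are embedded and disjoint. The oriented plane bundle $T\F|Y$ is trivial, so the leafwise
exponential map identifies their union with $\overline D\times Y$. Uniformize these disks,
sending their centers to $0$.
\end{proof}

We write $w$ for the leafwise coordinate of the box in (2). Thus $w$ is a leafwise holomorphic
function on a neighborhood of $Y$, and vanishes exactly on $Y$.

\subsection{The geometric series}

Let $\A$ be the Banach space of continuous leafwise $(0,1)$-forms on $M$, with the supremum
norm. In a box such a form is $a\,d\bar z$ with $a$ continuous. The operator $\dbar$ is
taken along leaves, in the sense of distributions.

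\begin{lemma}[Solving $\dbar$ with poles]\label{global}
If $n$ is sufficiently large, then for each $\alpha\in\A$ there is a continuous
$u:M-Y\to\C$ such that $\dbar u=\alpha$ on $M-Y$, and $w^nu$ is bounded near $Y$.
\end{lemma}
\begin{proof}
Cover $M$ by finitely many boxes $B_i$ as in Lemma~\ref{boxes}(1), with coordinates $(z_i,t_i)$.
Choose a partition of unity $\rho_i$ with compact supports in the $B_i$. There is an $r<1$ with
$|z_i|\le r$ on $\supp\rho_i$ for all $i$. Choose $s$ and $\chi$ as in \S~\ref{disk}.

Given $\beta\in\A$, write $\rho_i\beta=a_i\,d\bar z_i$. Apply $P_n$ and $E_n$ to $a_i$ on each
disk of $B_i$, and put
$$P\beta:=\sum_i P_na_i\qquad\text{and}\qquad E\beta:=\sum_i (E_na_i)\,d\bar z_i.$$
The $i$th terms vanish outside the compact set $K_i:=\supp\chi\times t_i(\supp\rho_i)$ in $B_i$,
and we extend them by zero. By Lemma~\ref{local}, the function $P\beta$ is continuous on $M-Y$,
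the form $E\beta$ is continuous on all of $M$, and
$$\dbar P\beta=\beta+E\beta\qquad\text{on } M-Y.$$

The length of $d\bar z_i$ is bounded above and below on $K_i$. So the linear operator
$E:\A\to\A$ has norm at most $c\,(r/s)^n$, where $c$ does not depend on $n$. For large $n$ this
is less than 1. Then the series
$$\beta:=\alpha-E\alpha+E^2\alpha-\cdots$$
converges in $\A$ to a solution of $\beta+E\beta=\alpha$, and $u:=P\beta$ satisfies
$\dbar u=\alpha$.

It remains to bound $w^nu$ near a point $y\in Y$. The term $P_na_i$ is bounded near $y$ unless
$y\in B_i$ and $z_i(y)=0$. In that case $w$ vanishes on $\{z_i=0\}$, so $w/z_i$ is bounded near
$y$ by the Schwarz lemma. Since $z_i^nP_na_i$ is bounded, so is $w^nP_na_i$.
\end{proof}

\subsection{The map}

\begin{proof}[Proof of Theorem~\ref{poles}]
Let $n=d-1$ be as in Lemma~\ref{global}. Define $f:=\chi(w)\,w^{-d}$ on $M-Y$, extended by zero
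outside the box around $Y$. The form $\dbar f$ vanishes near $Y$, so it extends to an element of
$\A$. Let $u$ be the solution of $\dbar u=\dbar f$ given by Lemma~\ref{global}, and put
$$\phi:=f-u.$$
On $M-Y$ this function is finite and continuous, and it is leafwise holomorphic by Weyl's lemma.
Near $Y$ we have
$$w^d\phi=1-w\cdot w^nu,$$
which tends uniformly to 1 as $w\to0$. So setting $\phi=\infty$ on $Y$ gives a continuous map
$M\to\CP^1$. On each leaf it is meromorphic, with a pole of order $d$ at each point of $Y$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
Tautness was used twice. The boxes cover $M$ because $Y$ meets every leaf. The term $f$, which
dominates $u$ and makes $\phi$ continuous at its poles, exists because $Y$ closes up.

The order $d$ can be read off from the boxes, and so depends on the geometry. We do not recover
the universal constants for the Euler class that are obtained separately in \cite{Calegari}
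from Belyi maps.
\end{remark}

\section{Simple branch points and smoothness}\label{refinements}

It is remarked in \cite{Calegari} that the branch points may be taken to be simple, and that
$\phi$ may be taken to be smooth after an isotopy of $\F$. Theorem~\ref{main} does not depend on
these refinements, but for completeness we deduce them from Theorem~\ref{poles}.

\subsection{Simple branch points}

A map is {\em leafwise smooth} if it and its leafwise derivatives of all orders are continuous.
Call a leafwise smooth $\phi:M\to\CP^1$ {\em good} if its leafwise critical set $X$ is discrete
in each leaf, $\phi$ preserves orientation off $X$, and $\phi$ is leafwise holomorphic on a
neighborhood of $X$ in $M$. Good maps are leafwise branched covers, and the map of
Theorem~\ref{poles} is good.

Consider a leafwise smooth perturbation of a good map which stays leafwise holomorphic on a fixed
neighborhood of $X$. If it is small enough in the leafwise $C^1$ norm then, by compactness, it
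is again good, and its critical set lies close to $X$.

\begin{proposition}[Simple branching]\label{simple}
If $\F$ is taut, there is a good map whose critical points all have local degree 2.
\end{proposition}
\begin{proof}
Start with any good $\phi$, and take $\chi=1$ for $|z|\le 1/2$. Each point of $X$ lies in a small
box, with $T$ an interval, which $\phi$ maps into an affine chart of $\CP^1$, and which meets $X$
only in $|z|<1/2$. So $X$ is covered by the interiors of finitely many sets
$Q=\{|z|\le 1/2,\ t\in J\}$ in such boxes, where $J\subset T$ is a compact interval.

We treat the sets $Q$ in turn. At each step we replace $\phi$ by $\phi+\chi(z)\,c(t)\,z$ in the
affine chart, where $c:T\to\C$ is continuous, small, and supported near $J$. If the perturbations
are small enough, the critical set stays inside the union of the $Q$, and away from the regions
where the cutoffs vary. So the map stays good. Moreover, once the critical points in some $Q$ are
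all simple, they remain so.

To choose $c$, take a compact neighborhood of the current critical set near which $\phi$ is
leafwise holomorphic, and let $K$ be its intersection with $Q$. For small $c$ the new critical
points in $Q$ lie in $K$. They are simple if the graph of $c$ misses the compact set
$$Z:=\{(-\phi_z(z,t),\,t)\;:\;(z,t)\in K,\ \phi_{zz}(z,t)=0\}\subset\C\times J.$$
Each slice $Z_t$ is finite, since a holomorphic function has only finitely many critical values
on a compact set. So we may subdivide $J$, and choose for each closed subinterval a small
constant which misses all the slices over it. At a subdivision point $t_0$, join the two constants
by a small path missing $Z_{t_0}$. Traversing these paths in sufficiently short time intervals
gives $c$.
\end{proof}

\subsection{Smoothness}

\begin{proposition}[Smoothing]
Suppose $\F$ is taut. After an isotopy of $\F$ to another foliation with smooth leaves, there is
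a $C^\infty$ leafwise branched cover $M\to S^2$ with simple branch points. If $\F$ is $C^\infty$,
no isotopy is needed.
\end{proposition}
\begin{proof}
Take $\phi$ from Proposition~\ref{simple}. Simple zeros of $\phi_z$ move continuously with $t$,
so $X$ is a transversal. As in Lemma~\ref{boxes}(2), there is a box with $T=X$ and
$\{z=0\}=X$. Parametrize each circle of $T$ by $\R/\Z$, in the direction of the co-orientation.
If $\F$ is smooth, do this so that $t$ is a smooth submersion.

Let $R_t$ be the M\"obius transformation with $R_t(0)=\phi(0,t)$ and
$R_t'(0)=\frac12\phi_{zz}(0,t)$, for which $R_t(\infty)$ is antipodal to $R_t(0)$. Near $X$ we have
$R_t^{-1}\phi=z^2h$, where $h$ is leafwise holomorphic and equals 1 on $X$. So $\xi:=z\sqrt h$ is a
leafwise coordinate near $X$, and
$$\phi=R_t(\xi^2).$$
We may assume that $R_t$ is smooth in $t$: replace it by a close smooth approximation for small
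$|\xi|$, and interpolate on an annulus, where $\phi$ is a leafwise immersion.

Suppose $\F$ is smooth. Approximate $\xi$ near $X$, and $\phi$ away from $X$, by smooth maps in the
leafwise $C^1$ norm. The approximation to $\xi$ is still a leafwise coordinate, so patching with a
fixed cutoff that varies only away from $X$ gives the required map.

In general we change the smooth structure instead. Cover $M$ by finitely many boxes $(z_i,t_i)$,
the first being the one around $X$. Choose a subordinate leafwise smooth partition of unity
$\rho_i$ with $\rho_1=1$ near $X$. Near any point of $M-X$, the map $\phi$ and a positively oriented
transverse coordinate $t$ form a chart. In this chart each relevant $t_i$ is a strictly monotone
function of $t$, and we may form the Stieltjes integral
$$\sigma(\phi,t):=\sum_i\int_{t_0}^t\rho_i(\phi,\tau)\,|dt_i(\tau)|.$$
This is leafwise smooth and strictly increasing in $t$, so $(\phi,\sigma)$ is also a chart.

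The difference of two such functions $\sigma$ is leafwise smooth and locally constant on the fibers
of $\phi$. So it is locally a smooth function of $\phi$, and these charts are smoothly compatible.
Close to $X$ we may take $\sigma=t$, so they are also compatible with $(\xi,t)$. We obtain a smooth
structure on $M$ in which $\phi$ is smooth. So are the leaves, being locally the graphs of the
functions $\sigma(\cdot,t)$, or the level sets of $t$ near $X$.

Finally, a homeomorphism between closed smooth 3-manifolds is a uniform limit of diffeomorphisms
\cite{Munkres}, and is therefore isotopic to one \cite{Edwards_Kirby}. Applied to the identity of
$M$, this gives an isotopy carrying the new smooth structure to the original one. Transport $\F$
and $\phi$ by this isotopy.
\end{proof}

\end{document}
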